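\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\LL}[2]{L^t_{#1}L^x_{#2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Boundary $\varepsilon$-regularity]{A short proof of boundary
$\varepsilon$-regularity criteria for the 3D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundary $\e$-regularity theorem of Dong and
Wang for suitable weak solutions with pressure in $\LL{\tilde q}{1}$,
$\tilde q>1$. We approximate the solution by a linear Stokes flow at each
scale and sum the differences of consecutive approximations. This leaves a
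single induction on the local energy, which does not involve the pressure and
treats interior and boundary points together. The same argument removes a
restriction on the exponents from their criterion without $\nabla u$. An
appendix shows that the velocity is still bounded when $\tilde q=1$.
\end{abstract}
\maketitle

\section{Introduction and main results}

We study the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \Div u=0
\end{equation}
in the unit half cylinder $Q^+=(-1,0)\times B^+\subset\R\times\R^3$, with the
no-slip condition
\begin{equation}\label{BC}
u=0\quad\text{on }\{x_3=0\}.
\end{equation}
Our solutions are the suitable weak solutions of Caffarelli, Kohn, and
Nirenberg \cite{CKN}; see Section \ref{sws}. We call $u$ \emph{regular} in
$\overline{Q^+(1/2)}$ if it is H\"older continuous in $\overline{Q^+(\rho)}$
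for some $\rho>1/2$.

In the interior, Vasseur \cite{V} showed that $u$ is bounded near the center
of a cylinder in which the energy and the $\LL{\tilde q}{1}$ norm of $p$ are
small, for any $\tilde q>1$. Guevara and Phuc \cite{GP} reached $\tilde q=1$.
Near a flat boundary, $\e$-regularity was proved by Seregin \cite{S02,S03}
under stronger assumptions on the spatial integrability of $p$; see also
\cite{GKT,Wolf} and the survey \cite{SS}. Dong and Wang obtained the boundary
counterpart of Vasseur's theorem, and our purpose is to give a simpler proof of
their result.

\begin{theorem}[Dong--Wang {\cite[Theorem 1.2]{DW}}]\label{main}
To each $\tilde q\in(1,\infty)$ there corresponds $\e_0>0$ with the following
property. If a suitable weak solution $(u,p)$ of \eqref{NS}--\eqref{BC} in
$Q^+$ satisfies
\[
\esssup_{-1<t<0}\int_{B^+}|u|^2\,dx+\int_{Q^+}|\nabla u|^2\,dx\,dt
+\int_{-1}^0\|p(t,\cdot)\|_{L_1(B^+)}^{\tilde q}\,dt\le\e_0,
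\]
then $u$ is regular in $\overline{Q^+(1/2)}$.
\end{theorem}

Our proof gives, with $\alpha=\min\{1/2,\,2-2/\tilde q\}$, the estimate
\begin{equation}\label{bound}
\|u\|_{C^\alpha(Q^+(3/4))}\le N(\tilde q)\,\e,\qquad
\e:=\|u\|_{\LL{\infty}{2}(Q^+)}+\|\nabla u\|_{L_2(Q^+)}
+\|p\|_{\LL{\tilde q}{1}(Q^+)}.
\end{equation}
It also leads quickly to a criterion in which $\nabla u$ does not appear.
Here $[p](t)$ is the mean of $p(t,\cdot)$ over $B^+$.

\begin{theorem}\label{second}
Let $\tilde q>1$, $2<q<\infty$, and $2/q+3/r<2$. There is
$\e_0=\e_0(q,r,\tilde q)>0$ such that a suitable weak solution of
\eqref{NS}--\eqref{BC} in $Q^+$ is regular in $\overline{Q^+(1/2)}$ whenever
\[
\|u\|_{\LL{q}{r}(Q^+)}+\|p-[p]\|_{\LL{\tilde q}{1}(Q^+)}\le\e_0.
\]
\end{theorem}

The case $q=r>5/2$ gives \cite[Theorem 1.3]{DW}. The general case is
\cite[Theorem 4.1]{DW} without the condition (4.2) imposed there, which keeps
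$\tilde q$ away from $1$ when $r<2$. Related criteria were proved by He, Wang,
and Zhou \cite{HWZ} in the interior, and by Wang and Yang \cite{WY} at the
boundary with a more integrable pressure. The recent proofs by weak-strong
uniqueness, due to Albritton, Barker, and Prange \cite{ABP} and to Li
\cite{Li}, concern solutions that are smooth before the final time and small
in $L_4$, and do not cover the theorems above.

The proof of Theorem \ref{main} in \cite{DW} couples a decay estimate for the
energy with one for the pressure. The two are iterated with different step
lengths along radii $\rho_0^{(1+\beta)^k}$. A second iteration, based on the
heat equation, then gives H\"older continuity, and interior points require a
parallel argument. We replace all of this by one induction. Let $M_k$ be the
averaged energy norm of $u$ at the scale $\rho_k=\lambda^k/4$, and split $u$
at that scale into a homogeneous Stokes flow $w_k$ and an error of size
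$\rho_kM_k^2$. The difference $w_{k+1}-w_k$ is again a Stokes flow, and it is
also a difference of two errors. These differences therefore form a
geometrically convergent series, which bounds every $w_k$ and its pressure.
The local energy inequality, with an ordinary cut-off function, now gives
\[
M_{k+2}^2\le N\overline M_k\big(\e+\overline M_k^2\big),
\qquad \overline M_k=\max_{j\le k}M_j.
\]
Hence $M_k\le N\e$ for all $k$, and \eqref{bound} follows at once.

The norm of $p$ is used only at the largest scale, through a linear lemma. In
\cite[Lemma 4.5]{DW}, pressures in $L_1^x$ are treated by mollification, a
higher integrability theorem, interpolation, and a further iteration. We
observe instead that a Stokes flow is a sum of tangential derivatives of two
Stokes flows whose pressures are bounded in $x$. Apart from textbook facts, we
quote only the two basic linear estimates stated in Section \ref{lin}.

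Several ingredients are borrowed. Removing the convective term by an auxiliary
Stokes problem is Seregin's idea \cite{S02}, also used in \cite{GKT,DW}. The
induction on averaged energies goes back to \cite{CKN}. Summing differences of
approximations at consecutive scales is a standard device in Schauder theory
\cite{Caf,XJW}. Tangential convolution appears in \cite{DW}, and our use of it
rests on the classical parametrix for a power of the Laplacian. The
interpolation and absorption scheme for Theorem \ref{second} follows
\cite{GP,HWZ,WY,DW}.

Section \ref{prelim} fixes the notation and states the quoted results. Theorem
\ref{main} is proved in Section \ref{proof} and Theorem \ref{second} in
Section \ref{nograd}. Appendix \ref{app}, which is not needed for either
theorem, treats the case $\tilde q=1$ left open in \cite{DW}. The letter $N$
stands for constants that depend only on the exponents and may change from one
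occurrence to the next.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $x=(x',x_3)$ and $\R^3_+=\{x_3>0\}$, and let $\nabla'$ and $\Delta'$
act in $x'$. For $z_0=(t_0,x_0)$ with $x_0\in\overline{\R^3_+}$, set
\[
Q(z_0,\rho)=(t_0-\rho^2,t_0)\times B(x_0,\rho),\qquad
P(z_0,\rho)=Q(z_0,\rho)\cap\{x_3>0\}.
\]
The center may be on or off the boundary. In either case, reflection in
$\{x_3=0\}$ maps the lower part of $Q(z_0,\rho)$ into $P(z_0,\rho)$. We put
$B^+(\rho)=B(0,\rho)\cap\R^3_+$ and $Q^+(\rho)=P(0,\rho)$, and omit $\rho$
when it is $1$. H\"older norms refer to the distance $|x-y|+|t-\tau|^{1/2}$.

On $P=P(z_0,\rho)$ we use the averaged norms
\[
\av{g}_{m,n;P}=\rho^{-2/m-3/n}\|g\|_{\LL{m}{n}(P)}.
\]
They obey H\"older's inequality. Lowering an exponent, or shrinking $\rho$ by
a fixed factor, increases them by at most a constant factor. Let
\[
M(P)=\av{u}_{\infty,2;P}+\rho\av{\nabla u}_{2,2;P},\qquad
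Y(P)=\av{u}_{4,12/5;P}.
\]
By reflection, the Sobolev inequality in a ball, and interpolation,
\begin{equation}\label{sob}
\av{u}_{m,n;P}\le NM(P)\quad\text{if}\quad
\frac1m=\frac\sigma2,\quad\frac1n=\frac12-\frac\sigma3,\quad 0\le\sigma\le1.
\end{equation}
Taking $\sigma=1/2$ and $\sigma=1$, we get
\begin{equation}\label{cubic}
Y(P)\le NM(P),\qquad
\av{|u|^3}_{1,1;P}\le Y(P)^2\av{u}_{2,6;P}\le NY(P)^2M(P).
\end{equation}

\subsection{Suitable weak solutions}\label{sws}
A suitable weak solution in $Q^+$ is a pair with $u\in\LL{\infty}{2}(Q^+)$,
$\nabla u\in L_2(Q^+)$, and $p\in\LL{\tilde q}{1}(Q^+)$ which satisfies
\eqref{NS} in distributions, \eqref{BC} in the sense of traces, and the local
energy inequality
\[
\int_{B^+}|u|^2\psi(t,x)\,dx+2\int_{-1}^t\!\int_{B^+}|\nabla u|^2\psi
\le\int_{-1}^t\!\int_{B^+}\Big(|u|^2(\partial_t\psi+\Delta\psi)
+(|u|^2+2p)\,u\cdot\nabla\psi\Big)
\]
for a.e.\ $t$. Here $\psi\ge0$ is any smooth function vanishing near
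$\{t=-1\}$ and near $\{|x|=1\}$, and the integrals are required to exist.

Since $\int_{B^+}u\cdot\nabla\psi\,dx=0$, we may subtract from $p$ any
integrable function $c(t)$. A standard cut-off function then gives, for
$P=P(z_0,\rho)\subset Q^+$,
\begin{equation}\label{energy}
M\big(P(z_0,\rho/2)\big)^2\le
N\big\langle |u|\,\big(|u|+\rho|u|^2+\rho|p-c(t)|\big)\big\rangle_{1,1;P}.
\end{equation}
This is the only form in which suitability is used.

\subsection{The linear Stokes system}\label{lin}
Let $m,n\in(1,\infty)$. The first result we quote is maximal regularity in the
half space.

\begin{lemma}[{\cite[Theorem 2.8]{GS}}]\label{global}
For $f\in\LL{m}{n}((-1,0)\times\R^3_+)$, the system
$\partial_tv-\Delta v+\nabla\pi=f$, $\Div v=0$, with $v=0$ on $\{x_3=0\}$ and
on $\{t=-1\}$, has a solution such that
\[
\big\||v|+|\partial_tv|+|\nabla^2v|+|\nabla\pi|\big\|_{\LL{m}{n}}
\le N\|f\|_{\LL{m}{n}}.
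\]
\end{lemma}

The second is Seregin's local estimate \cite{S00,S09}, with the same exponents
on both sides, for
\begin{equation}\label{stokes}
\partial_tw-\Delta w+\nabla h=0,\qquad\Div w=0,\qquad w|_{x_3=0}=0.
\end{equation}
Here the equations hold in distributions and the boundary condition in the
sense of traces.

\begin{lemma}[{\cite[Theorems 2.2 and 2.5]{SS}}]\label{local}
If $(w,h)$ solves \eqref{stokes} in $Q^+$ and
$w,\nabla w,h\in\LL{m}{n}(Q^+)$, then $\partial_tw$, $\nabla^2w$, and
$\nabla h$ belong to $\LL{m}{n}(Q^+(1/4))$, and
\[
\big\||\partial_tw|+|\nabla^2w|+|\nabla h|\big\|_{\LL{m}{n}(Q^+(1/4))}
\le N\big\||w|+|\nabla w|+|h|\big\|_{\LL{m}{n}(Q^+)}.
\]
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{proof}

We fix the exponents
\[
a=\min\{\tilde q,4/3\},\qquad \alpha=2-2/a\in(0,1/2],\qquad s=12/7.
\]
A \emph{Stokes flow} in $P$ is a solution of \eqref{stokes} in $P$ with
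$w,\nabla w\in\LL{a}{s}(P)$ and $h\in\LL{a}{1}(P)$. Its pressure $h(t,\cdot)$
is harmonic for a.e.\ $t$. We measure its smoothness by the norm
\[
S(w,h;P)=\|w\|_{C^\alpha(P)}+\big\||h|+|\nabla h|\big\|_{\LL{a}{\infty}(P)}.
\]

\begin{lemma}\label{flow}
There is an absolute constant $\lambda\in(0,1/2)$ such that every Stokes flow
in $P=P(z_0,\rho)$, $\rho\le1$, satisfies
\begin{equation}\label{flowest}
S\big(w,h;P(z_0,\lambda\rho)\big)\le
N\rho^{-\alpha}\Big(\big\langle|w|+\rho|\nabla w|\big\rangle_{a,s;P}
+\rho\av{h}_{a,1;P}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Passing to $(w,\rho h)(\rho^2t,\rho x)$ multiplies the H\"older seminorm of
$w$ and the norm of $\nabla h$ by $\rho^\alpha$, and the other terms of $S$ by
at least $\rho^\alpha$. So we may assume that $\rho=1$ and, by linearity, that
the expression in parentheses is at most $1$.

\emph{Step 1: the pressure when $P=Q^+$.}
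A constant multiple of $|x'|^4\log|x'|$ is a fundamental solution of
$(\Delta')^3$ in $\R^2$. Cutting it off, we find $K,K_0\in C^2(\R^2)$,
compactly supported in $\{|x'|<1/4\}$, with $\delta=(\Delta')^3K+K_0$. Thus,
if $*$ denotes convolution in $x'$,
\begin{equation}\label{param}
(w,h)=(\Delta')^3\big(K*(w,h)\big)+K_0*(w,h)\quad\text{in }Q^+(1/2).
\end{equation}
Let $\zeta$ be $K$ or $K_0$. Then $(W,H)=\zeta*(w,h)$ is a Stokes flow in
$Q^+(1/2)$. Since $h$ is harmonic, $\partial_3^2H=-(\Delta'\zeta)*h$. The
one-dimensional Sobolev inequality therefore gives, for $|x'|<1/2$,
\[
\sup_{0<x_3<1/2}|H(t,x',x_3)|\le
N\int_0^{1/2}\big(|H|+|\partial_3^2H|\big)\,dx_3\le N\|h(t,\cdot)\|_{L_1(B^+)}.
\]
So Lemma \ref{local} applies to $(W,H)$ with $(m,n)=(a,s)$. By its conclusion,
$(\partial_iW,\partial_iH)$, $i=1,2$, satisfies its hypotheses in a cylinder
four times smaller, and we can repeat this any finite number of times. In view
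of \eqref{param}, we obtain
\begin{equation}\label{tang}
\big\|(\nabla')^j(\partial_tw,\nabla^2w,\nabla h)\big\|_{\LL{a}{s}(Q^+(\mu_j))}
\le N(a,j),\qquad \mu_j=4^{-j-8},\quad j\ge0.
\end{equation}
Let $\mu=\mu_2$. Using $\partial_3^2h=-\Delta'h$ once more, we see that $h$ is
bounded in $L_a^tW^3_s(Q^+(\mu))$. As $2s>3$, we have
$W^3_s\subset W^1_\infty$, and so
\begin{equation}\label{press}
\big\||h|+|\nabla h|\big\|_{\LL{a}{\infty}(Q^+(\mu))}\le N.
\end{equation}

\emph{Step 2: the pressure for any center.}
Let $\hat z_0$ be the projection of $z_0$ onto $\{x_3=0\}$. If
$|z_0-\hat z_0|\le\mu/4$, Step 1 rescaled to $P(\hat z_0,1/2)\subset P$ gives
\eqref{press} on $P(\hat z_0,\mu/2)\supset P(z_0,\mu/4)$. Otherwise
$B(x_0,\mu/4)\subset\R^3_+$, and we use the interior estimate for harmonic
functions. In both cases \eqref{press} holds on $P(z_0,2\lambda)$, where
$\lambda=\mu/16$.

\emph{Step 3: the velocity.}
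The odd extension of $w$ across $\{x_3=0\}$ solves $\partial_tw-\Delta w=g$ in
$Q(z_0,2\lambda)$, where $g$ is the odd extension of $-\nabla h$. Set $g=0$
outside this cylinder, so that $\|g\|_{\LL{a}{\infty}}\le N$. Let $U$ be the
space-time convolution of $g$ with the heat kernel $\Gamma$. Then
$|U|\le\|g\|_{\LL{1}{\infty}}$. Moreover, with $d=|y|+|\tau|^{1/2}$,
\[
\|\Gamma(t+\tau,\cdot+y)-\Gamma(t,\cdot)\|_{L_1(\R^3)}
\le N\min\{1,d\,|t|^{-1/2}\}.
\]
The right-hand side has norm $Nd^\alpha$ in $L_{a/(a-1)}(\R)$, because
$a/(a-1)=2/\alpha>2$. Hence $\|U\|_{C^\alpha}\le N$. Finally, $w-U$ is caloric
and bounded in $L_1(Q(z_0,2\lambda))$, so it is bounded in
$C^\alpha(Q(z_0,\lambda))$.
\end{proof}

\begin{lemma}\label{split}
In each $P=P(z_0,\rho)\subset Q^+$ we can write $(u,p)=(v,\pi)+(w,h)$, where
$(w,h)$ is a Stokes flow in $P$ and
\begin{equation}\label{error}
\big\langle|v|+\rho|\nabla v|+\rho|\pi|\big\rangle_{4/3,12/7;P}
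\le N\rho\,Y(P)M(P)\le N\rho\,M(P)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=-u\cdot\nabla u$ in $P$ and $f=0$ elsewhere. By H\"older's inequality,
$\av{f}_{4/3,12/11;P}\le\rho^{-1}Y(P)M(P)$. Let $(v,\pi)$ be given by Lemma
\ref{global}, rescaled to $(t_0-\rho^2,t_0)\times\R^3_+$. We subtract a
function of $t$ from $\pi$ and use the Sobolev inequality from $W^1_{12/11}$
to $L_{12/7}$ in $\R^3_+$. This bounds the left-hand side of \eqref{error} by
$N\rho^2\av{f}_{4/3,12/11;P}$. The remainder $(u-v,p-\pi)$ is a Stokes flow in
$P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number $\e$ in \eqref{bound} is at most $2\e_0^{1/2}+\e_0^{1/\tilde q}$,
so it suffices to prove \eqref{bound} for small $\e$. Fix any
$z_0\in\overline{Q^+(3/4)}$, and put
\[
\rho_k=\lambda^k/4,\qquad P_k=P(z_0,\rho_k)\subset Q^+,\qquad M_k=M(P_k),
\qquad\overline M_k=\max_{j\le k}M_j.
\]
Let $(u,p)=(v_k,\pi_k)+(w_k,h_k)$ be the splitting of Lemma \ref{split} in
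$P_k$.

\emph{Step 1: summing the Stokes flows.}
Since $(w_0,h_0)=(u-v_0,p-\pi_0)$, \eqref{flowest} and \eqref{error} give
$S(w_0,h_0;P_1)\le N(\e+M_0^2)$. Next,
\[
(w_{j+1}-w_j,\,h_{j+1}-h_j)=(v_j-v_{j+1},\,\pi_j-\pi_{j+1})
\]
is a Stokes flow in $P_{j+1}$. We apply \eqref{flowest} to it and estimate the
right-hand side by \eqref{error}:
\[
S(w_{j+1}-w_j,\,h_{j+1}-h_j;P_{j+2})\le
N\rho_j^{1-\alpha}\big(M_j^2+M_{j+1}^2\big).
\]
For $j<k$ we have $P_{k+1}\subset P_{j+2}$. Since $\sum_j\rho_j^{1-\alpha}$
converges, summing over $j<k$ yields
\begin{equation}\label{sum}
S(w_k,h_k;P_{k+1})\le N\big(\e+\overline M_k^2\big)\qquad\text{for all }k\ge0.
\end{equation}

\emph{Step 2: the induction.}
We use \eqref{energy} in $P_{k+1}$, with $\rho=\rho_{k+1}$ and
$c(t)=h_k(t,x_0)$. In this cylinder,
\[
|u|+\rho|p-c(t)|\le\big(|v_k|+\rho_k|\pi_k|\big)+G,\qquad
G:=|w_k|+\rho^2\|\nabla h_k(t,\cdot)\|_{L_\infty},
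\]
where the last norm is taken over $B(x_0,\rho)\cap\R^3_+$. Note that
$\av{G}_{1,\infty;P_{k+1}}\le S(w_k,h_k;P_{k+1})$. As $\lambda<1/2$,
H\"older's inequality gives
\[
M_{k+2}^2\le N\Big(Y(P_k)\big\langle|v_k|+\rho_k|\pi_k|\big\rangle_{4/3,12/7;P_k}
+\av{u}_{\infty,1;P_k}\av{G}_{1,\infty;P_{k+1}}+\av{|u|^3}_{1,1;P_k}\Big).
\]
By \eqref{cubic} and \eqref{error}, the first and third terms are at most
$NM_k^3$. The second is controlled by \eqref{sum}. Hence there is
$N_0=N_0(\tilde q)$ such that
\[
M_0,\,M_1\le N_0\e,\qquad
M_{k+2}^2\le N_0\overline M_k\big(\e+\overline M_k^2\big).
\]
Let $L=2N_0$ and assume $\e\le L^{-2}$. If $\overline M_k\le L\e$, then
$M_{k+2}^2\le N_0L\e\cdot2\e=(L\e)^2$. Therefore $M_k\le L\e$ for every $k$.

\emph{Step 3: conclusion.}
Now \eqref{sum} shows that $\|w_k\|_{C^\alpha(P_{k+1})}\le N\e$, and
\eqref{error} shows that $\av{v_k}_{1,1;P_k}\le N\e\rho_k$. Thus
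\[
|w_k(z_0)|\le N\e,\qquad
\av{u-w_k(z_0)}_{1,1;P_{k+1}}\le N\e\rho_k^\alpha
\]
for all $k\ge0$ and all $z_0\in\overline{Q^+(3/4)}$. Campanato's criterion
gives \eqref{bound}.
\end{proof}

\section{A boundary criterion without $\nabla u$}\label{nograd}

\begin{proof}[Proof of Theorem \ref{second}]
We may assume that $[p]=0$ and that
\[
\kappa:=\|u\|_{\LL{q}{r}(Q^+)}+\|p\|_{\LL{\tilde q}{1}(Q^+)}\le1.
\]
It is enough to show that $M(Q^+(3/4))\le N\kappa^{1/4}$. Indeed, for small
$\kappa$, \eqref{bound} rescaled to $Q^+(3/4)$ then gives H\"older continuity
in $\overline{Q^+(9/16)}$.

Fix $P=P(z_0,\rho)\subset Q^+$ and let $X=1+M(P)$. We write $A\lesssim B$ if
$A\le N\rho^{-b}B$, where $b$, like $N$, depends only on the exponents.

\emph{Interpolation.}
There are $\theta\in(1/2,1)$ and $\sigma\in(0,1)$ such that
\[
\frac\theta q+(1-\theta)\frac\sigma2=\frac14,\qquad
\frac\theta r+(1-\theta)\Big(\frac12-\frac\sigma3\Big)<\frac5{12}.
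\]
In fact, at $\theta=1/2$ the equation gives $\sigma=1-2/q\in(0,1)$ and the
inequality reduces to $2/q+3/r<2$, so we may increase $\theta$ slightly.
H\"older's inequality and \eqref{sob} now give
\[
Y(P)\le N\av{u}_{q,r;P}^\theta M(P)^{1-\theta}\lesssim\kappa^{1/2}X^{1-\theta}.
\]

\emph{A sublinear energy bound.}
Split $(u,p)$ in $P$ by Lemma \ref{split}, and let $P'=P(z_0,\lambda\rho)$.
By \eqref{cubic} and \eqref{error},
\[
\big\langle|u|^2+|u|^3+|u||\pi|\big\rangle_{1,1;P}\le NY(P)^2X
\lesssim\kappa X^{3-2\theta},
\]
and by Lemma \ref{flow},
$\|h\|_{\LL{1}{\infty}(P')}\lesssim X+Y(P)X\lesssim X^{2-\theta}$.
At each point, either $|p|\le2|\pi|$ or $|p|\le2|h|$. Hence
$|p|\le2|\pi|+(2|p||h|)^{1/2}$, and
\[
\int_{P'}|u|\,(|p||h|)^{1/2}\le
\|u\|_{\LL{\infty}{2}(P')}\|p\|_{L_1(P')}^{1/2}\|h\|_{\LL{1}{\infty}(P')}^{1/2}
\lesssim\kappa^{1/2}X^{2-\theta/2}.
\]
Inserting these bounds into \eqref{energy} on $P'$, with $c=0$, we get
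\begin{equation}\label{sub}
M\big(P(z_0,\lambda\rho/2)\big)\lesssim\kappa^{1/4}X^\gamma,\qquad
\gamma=\max\{3/2-\theta,\,1-\theta/4\}<1.
\end{equation}

\emph{Absorption.}
Let $R_k=1-2^{-k-2}$, $m_k=M(Q^+(R_k))$, and $\rho=R_{k+1}-R_k$. We cover
$Q^+(R_k)$ by at most $N\rho^{-5}$ cylinders $P(z_0,\lambda\rho/2)$ with
$z_0\in\overline{Q^+(R_k)}$. Since $P(z_0,\rho)\subset Q^+(R_{k+1})$,
\eqref{sub} gives, for some $N_1\ge1$,
\begin{equation}\label{iter}
m_k\le N_1^{k+1}\kappa^{1/4}(1+m_{k+1})^\gamma,\qquad k\ge0.
\end{equation}
In particular, $1+m_k\le(2N_1)^{k+1}(1+m_{k+1})^\gamma$. The sequence $m_k$ is
bounded, because $u$ has finite energy. Iterating, we find
\[
\log(1+m_1)\le\log(2N_1)\sum_{j\ge0}(j+2)\gamma^j\le N.
\]
Now \eqref{iter} with $k=0$ gives $m_0\le N\kappa^{1/4}$, as required.
\end{proof}

\appendix
\section{The case $\tilde q=1$}\label{app}

\begin{theorem}
Theorems \ref{main} and \ref{second} hold for $\tilde q=1$ if, in the
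definition of regularity, H\"older continuity is replaced by boundedness.
\end{theorem}

\begin{proof}
Take $a=1$ and $\alpha=0$, and read $C^0$ as $L_\infty$. In the definition of
a Stokes flow and in \eqref{flowest}, measure $w$ and $\nabla w$ in
$\LL{4/3}{s}$ instead of $\LL{a}{s}$. By \eqref{error}, all the flows used
above satisfy the same bounds in this norm.

Only Step 1 of Lemma \ref{flow} needs a new argument. Once \eqref{press} is
known for $a=1$ and some absolute $\mu>0$, Step 2 of that lemma is unchanged,
and in Step 3 we need only $|U|\le\|g\|_{\LL{1}{\infty}}$. The induction of
Section \ref{proof} then gives $M_k\le L\e$ at every center, so $|u|\le N\e$
a.e.\ in $Q^+(3/4)$ by Lebesgue's differentiation theorem. Section
\ref{nograd} applies as written.

So let $(w,h)$ be a Stokes flow in $Q^+$ with
$\||w|+|\nabla w|\|_{\LL{4/3}{s}}+\|h\|_{L_1}\le1$. For $\tau\le1/4$, let
$(w^\tau,h^\tau)$ be its average over the time interval $(t-\tau,t)$. This is
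a Stokes flow in $Q^+(1/2)$, and $\|h^\tau\|_{\LL{6/5}{1}}\le\tau^{-1/6}$ by
Young's inequality. Let $\nu=\mu_4/2$. Applying \eqref{tang} with $a=6/5$, we
get
\begin{equation}\label{A1}
\big\|(\nabla')^j(\partial_tw^\tau,\nabla^2w^\tau)\big\|_{\LL{6/5}{s}(Q^+(\nu))}
\le N\tau^{-1/6},\qquad j\le4.
\end{equation}
From now on $\tau=2^{-i}\tau_0$, where $\tau_0=\nu^2/16$. We have
$w^\tau(t)-w^{2\tau}(t)=\frac12\big(w^\tau(t)-w^\tau(t-\tau)\big)$. So by
\eqref{A1}, the function $F=(\nabla')^j(w^\tau-w^{2\tau})$ satisfies
\[
\|F\|_{\LL{6/5}{s}(Q^+(\nu/2))}\le N\tau^{5/6},\qquad
\|\partial_3^2F\|_{\LL{6/5}{s}(Q^+(\nu/2))}\le N\tau^{-1/6}.
\]
In the variable $x_3$ we use the elementary inequality
\[
|\varphi'(0)|\le N\eta^{-1-1/s}\|\varphi\|_{L_s(0,\eta)}
+N\eta^{1-1/s}\|\varphi''\|_{L_s(0,\eta)}
\]
with $\eta=\tau^{1/2}$. Since $1/3-1/(2s)=1/24$, it gives
\[
\|\partial_3F\|_{\LL{6/5}{s}(\Sigma)}\le N\tau^{1/24},\qquad
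\Sigma=(-\nu^2/4,0)\times\{|x'|<\nu/4,\ x_3=0\}.
\]
These bounds are summable in $i$, and the trace of
$(\nabla')^j\partial_3w^{\tau_0}$ is controlled directly by \eqref{A1}. Hence
$\partial_3w^\tau|_\Sigma$ is bounded in $L^t_{6/5}W^4_s(\Sigma)$, and so in
$L_1^tC^2(\Sigma)$, uniformly in $\tau$.

The third equation of \eqref{stokes} and $\Div w^\tau=0$ give
\[
\partial_3h^\tau=-\partial_3(\partial_1w_1^\tau+\partial_2w_2^\tau)
+(\Delta'-\partial_t)w_3^\tau.
\]
The last term has zero trace on $\Sigma$, because $w_3$ does and
$\partial_tw_3^\tau$ is a difference quotient of $w_3$. Thus
$h^\tau(t,\cdot)$ is harmonic, and its Neumann data are bounded in
$L_1^tC^1(\Sigma)$. The local estimate for the Neumann problem reads
\[
\|h^\tau(t,\cdot)\|_{W^1_\infty(B^+(\nu/8))}\le
N\|h^\tau(t,\cdot)\|_{L_1(B^+(\nu/4))}
+N\|\partial_3h^\tau(t,\cdot,0)\|_{C^1(\{|x'|<\nu/4\})}.
\]
We integrate in $t$ and let $\tau\to0$. Since $h^\tau(t,\cdot)\to h(t,\cdot)$
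in $L_1$ for a.e.\ $t$, Fatou's lemma gives \eqref{press} with $a=1$ and
$\mu=\nu/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} D. Albritton, T. Barker, and C. Prange, \emph{Epsilon regularity
for the Navier--Stokes equations via weak-strong uniqueness}, J. Math. Fluid
Mech. \textbf{25} (2023), Paper No. 49.

\bibitem{Caf} L. Caffarelli, \emph{Interior a priori estimates for solutions
of fully non-linear equations}, Ann. of Math. \textbf{130} (1989), 189--213.

\bibitem{CKN} L. Caffarelli, R. Kohn, and L. Nirenberg, \emph{Partial
regularity of suitable weak solutions of the Navier--Stokes equations}, Comm.
Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{DW} H. Dong and K. Wang, \emph{Boundary $\varepsilon$-regularity
criteria for the 3D Navier--Stokes equations}, arXiv:1812.09973.

\bibitem{GS} Y. Giga and H. Sohr, \emph{Abstract $L^p$ estimates for the
Cauchy problem with applications to the Navier--Stokes equations in exterior
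domains}, J. Funct. Anal. \textbf{102} (1991), 72--94.

\bibitem{GP} C. Guevara and N. C. Phuc, \emph{Local energy bounds and
$\epsilon$-regularity criteria for the 3D Navier--Stokes system}, Calc. Var.
Partial Differential Equations \textbf{56} (2017); arXiv:1702.00449.

\bibitem{GKT} S. Gustafson, K. Kang, and T.-P. Tsai, \emph{Regularity criteria
for suitable weak solutions of the Navier--Stokes equations near the
boundary}, J. Differential Equations \textbf{226} (2006), 594--618.

\bibitem{HWZ} C. He, Y. Wang, and D. Zhou, \emph{New $\varepsilon$-regularity
criteria of suitable weak solutions of the 3D Navier--Stokes equations at one
scale}, arXiv:1709.01382.

\bibitem{Li} S. Li, \emph{Boundary epsilon regularity for incompressible
Navier--Stokes equations via weak-strong uniqueness}, arXiv:2604.25669.

\bibitem{S00} G. A. Seregin, \emph{Some estimates near the boundary for
solutions to the non-stationary linearized Navier--Stokes equations}, Zap.
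Nauchn. Sem. POMI \textbf{271} (2000), 204--223.

\bibitem{S02} G. A. Seregin, \emph{Local regularity of suitable weak solutions
to the Navier--Stokes equations near the boundary}, J. Math. Fluid Mech.
\textbf{4} (2002), 1--29.

\bibitem{S03} G. A. Seregin, \emph{Remarks on regularity of weak solutions to
the Navier--Stokes equations near the boundary}, Zap. Nauchn. Sem. POMI
\textbf{295} (2003), 168--179.

\bibitem{S09} G. A. Seregin, \emph{A note on local boundary regularity for the
Stokes system}, Zap. Nauchn. Sem. POMI \textbf{370} (2009), 151--159.

\bibitem{SS} G. A. Seregin and T. N. Shilkin, \emph{The local regularity
theory for the Navier--Stokes equations near the boundary}, Amer. Math. Soc.
Transl. Ser. 2 \textbf{232} (2014), 219--244; theorem numbers refer to
arXiv:1402.7181.

\bibitem{V} A. Vasseur, \emph{A new proof of partial regularity of solutions
to Navier--Stokes equations}, NoDEA Nonlinear Differential Equations Appl.
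\textbf{14} (2007), 753--785.

\bibitem{XJW} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic
equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\bibitem{WY} Y. Wang and M. Yang, \emph{Improved bounds for box dimensions of
potential singular points to the Navier--Stokes equations}, arXiv:1812.00900.

\bibitem{Wolf} J. Wolf, \emph{On the boundary regularity of suitable weak
solutions to the Navier--Stokes equations}, Ann. Univ. Ferrara \textbf{56}
(2010), 97--139.

\end{thebibliography}

\end{document}
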